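\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\bO}{\partial\Omega}
\newcommand{\cO}{\overline\Omega}
\newcommand{\Jh}{\widehat J}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\np}{\nabla^\perp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{$\Gamma$-Convergence of the Ginzburg-Landau Functional with tangential
boundary conditions on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
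\maketitle

\begin{abstract}
For fields tangent to the boundary of a planar $C^{2,1}$ domain, the
Ginzburg-Landau energy divided by $|\log\e|$ is known to $\Gamma$-converge to the
mass of the vortex measure. We treat every bounded Lipschitz domain. Along
subsequences the $\Gamma$-limit is either infinite or given, up to an additive
constant, by a formula in terms of harmonic measure. We characterize the domains for
which it is still the mass, and we compute it in closed form when the boundary has
finite total curvature, in particular for all convex domains. The $C^{2,1}$ theorem
holds unchanged on all $C^{1,\alpha}$ domains if and only if $\alpha>1/2$.
\end{abstract}

This paper concerns the effect of a rough boundary on the vortices of a tangentially
anchored Ginzburg-Landau field. Tangential anchoring models a nematic whose molecules
lie along the wall, and it allows vortices of half-integer degree on the boundary
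\cite{ABvB}. Alama, Bronsard and Colinet \cite{ABC} found the $\Gamma$-limit on
$C^{2,1}$ domains. Here the boundary is only assumed to be Lipschitz, and the cost of a
boundary vortex then depends on the geometry.

Let $\Om\subset\R^2=\mathbb C$ be a bounded connected open set which near each boundary
point is the region above a Lipschitz graph. Its boundary components are $\Gamma_0$
(the outer one), $\Gamma_1,\dots,\Gamma_b$, its Euler characteristic is $\chi=1-b$, and
$\tau$ is the unit tangent with $\Om$ on its left. We write $L=|\log\e|$ and study
\[
E_\e(u)=\int_\Om\frac12|\nabla u|^2+\frac{(1-|u|^2)^2}{4\e^2}
\quad\text{on}\quad
\A=\{u\in H^1(\Om;\mathbb C):\ u\in\R\tau\text{ a.e. on }\bO\}.
\]
The normal boundary condition reduces to this one on multiplying by $i$. Let $\M$ be
the set of finite sums $\mu=\pi\sum q_i\delta_{x_i}$ with
\[
q_i\in\Z\ \text{ if }x_i\in\Om,\qquad q_i\in\tfrac12\Z\ \text{ if }x_i\in\bO,\qquad
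\mu(\cO)=\pi\chi,\qquad \mu(\Gamma_j)\in\pi\Z\ \text{ for all }j.
\]
The main theorem of \cite{ABC} says the following for $C^{2,1}$ domains. If
$E_\e(u_\e)=O(L)$, a subsequence of the Jacobians $Ju_\e=\det\nabla u_\e$ converges to
some $\mu\in\M$ in $(C^{0,\alpha}(\cO))^*$ for every $0<\alpha\le1$. For this
convergence, $E_\e/L$ $\Gamma$-converges to the total variation $\|\mu\|$.

Our statement involves three objects. The first is a corrected Jacobian. In a graph
chart $\tau=e^{i\vartheta}$, where $\vartheta$ ranges in an interval of length less than
$\pi$. Two such angles differ by a constant, so the curvature
$\kappa=\partial_s\vartheta$ is a well defined distribution on $\bO$. With
$ju=u\times\nabla u$ we set
\begin{equation}\label{Jhat}
\langle\Jh u,\zeta\rangle=-\frac12\int_\Om ju\cdot\np\zeta
+\frac12\langle\kappa,\zeta\rangle,\qquad\zeta\in C^{0,1}(\cO).
\end{equation}
On a smooth domain $Ju$ is given by the same formula with $|u|^2\kappa$ in place of
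$\kappa$. Up to a factor and the fixed term $\kappa$, $\Jh u$ is the global Jacobian of
Ignat and Kurzke \cite{IK}. We measure it in the norm $\|\cdot\|_*$ of
$(C^{0,1}(\cO))^*$.

The second object measures the roughness of the boundary:
\[
\Lambda_\e=1+\inf_{\rho:\bO\to[0,1]}\Big\{[\rho\tau]_{1/2}^2
+\frac1\e\int_{\bO}(1-\rho)^2\Big\},\qquad
[g]_{1/2}^2=\iint_{\bO\times\bO}\frac{|g(x)-g(y)|^2}{|x-y|^2}.
\]

The third is an energy of boundary charges. Let $\omega(x,t)$ be the harmonic measure of
$B(x,t)\cap\bO$ from a fixed point of $\Om$. Let $\B$ be the set of finite sums
$\sigma=\frac\pi2\sum d_i\delta_{x_i}$ with $d_i\in\Z$ and $x_i\in\bO$. We put
\begin{equation}\label{Ieps}
I_\e(\sigma)=\frac\pi2\sum_{i,j}d_id_j\log\frac1{\omega(x_i,|x_i-x_j|+\e)}
+\pi\sum_id_i\log\frac{\omega(x_i,\e)}{\e}.
\end{equation}
Given $\e_n\to0$ and $L_n=|\log\e_n|$, its limit for the weak convergence of measures is
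\begin{equation}\label{Gdef}
G(\sigma)=\inf\Big\{\liminf_{n\to\infty}\frac{I_{\e_n}(\sigma_n)}{L_n}:\
\sigma_n\in\B,\ \sigma_n\rightharpoonup\sigma\Big\}.
\end{equation}

\begin{theorem}\label{main}
Let $\Om$ be a bounded Lipschitz domain and let $\e_n\to0$.
\begin{enumerate}
\item If $u_n\in\A$ and $E_{\e_n}(u_n)=O(L_n)$, then along a subsequence
$\|\Jh u_n-\mu\|_*\to0$ for some $\mu\in\M$. Moreover, with $C=C(\Om)$,
\begin{equation}\label{minE}
C^{-1}\Lambda_\e-1\le\min_\A E_\e\le\pi|\chi|L+C\Lambda_\e,
\end{equation}
so such $u_n$ exist exactly when $\Lambda_{\e_n}=O(L_n)$.
\end{enumerate}
Assume $\Lambda_{\e_n}=O(L_n)$. After passing to a subsequence of $(\e_n)$, the function
$G$ is finite and there is a constant $c$ with
\begin{equation}\label{cbounds}
C^{-1}\limsup_n\Lambda_{\e_n}/L_n\le c\le C\liminf_n\Lambda_{\e_n}/L_n
\end{equation}
such that
\[
\E(\mu)=c+|\mu|(\Om)+G(\mu|_{\bO})
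\]
is the $\Gamma$-limit of $E_{\e_n}/L_n$. That is, for every $\mu\in\M$:
\begin{enumerate}[start=2]
\item If $u_n\in\A$ and $\|\Jh u_n-\mu\|_*\to0$, then
$\liminf_nE_{\e_n}(u_n)/L_n\ge\E(\mu)$.
\item There are $u_n\in\A$ with $\|\Jh u_n-\mu\|_*\to0$ and
$E_{\e_n}(u_n)/L_n\to\E(\mu)$.
\end{enumerate}
\end{theorem}

The next theorem evaluates this limit. If $\tau$ has one-sided limits at $x\in\bO$, we
write $\pi a_x\in(0,2\pi)$ for the interior angle there. We write $\frac\pi2d_x$ for the
mass that $\sigma$ or $\mu$ gives to $x\in\bO$.

\begin{theorem}\label{explicit}
Let $\Om$ be a bounded Lipschitz domain.
\begin{enumerate}
\item $E_{\e_n}/L_n$ $\Gamma$-converges to $\|\mu\|$ if and only if
$\Lambda_{\e_n}=o(L_n)$.
\item If $\tau$ has one-sided limits everywhere, then for every sequence $\e_n\to0$
\[
G(\sigma)=\frac\pi2\sum_{x\in\bO}\min_{k\in\Z}
\Big\{\frac{k^2+2k(a_x-1)}{a_x}+|d_x-k|\Big\}.
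\]
\item If $\tau$ has bounded variation, then the whole family $E_\e/L$
$\Gamma$-converges to
\[
\E(\mu)=|\mu|(\Om)+\frac\pi2\sum_{x\in\bO}\min_{k\in\Z}
\Big\{\frac{(k+a_x-1)^2}{a_x}+|d_x-k|\Big\}.
\]
\end{enumerate}
\end{theorem}

The last theorem returns to the ordinary Jacobian.

\begin{theorem}\label{sharp}
\leavevmode
\begin{enumerate}
\item The theorem of \cite{ABC}, as recalled above, holds on every Lipschitz domain with
$\tau\in H^s(\bO)$ for some $s>1/2$. In particular it holds on $C^{1,\alpha}$ domains
with $\alpha>1/2$.
\item It fails on some $C^{1,1/2}$ domain, where $\min_\A E_\e\ge1/(C\e)$ for small $\e$.
\item On some $C^1$ domain with $\tau\in H^{1/2}(\bO)$ there are $\e_n\to0$ and
$u_n\in\A$ with $E_{\e_n}(u_n)=O(L_n)$ and $\int_\Om Ju_n\to\infty$. Hence $\Jh$ cannot
be replaced by $J$ in Theorem \ref{main}.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{explicit}(3) covers all curvilinear polygons and all convex domains, even
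those with a dense set of corners. A right angle costs $\pi/4$ whether $d_x$ is $0$ or
$1$. At an angle below $\pi/3$ with $d_x=0$ the best choice is $k=1$: the corner creates
a vortex pair and keeps one member. The limit is $\|\mu\|$ when $\tau\in H^{1/2}$, and
also on every convex $C^1$ domain.

On a general Lipschitz domain a subsequence is needed (see the Appendix), and we have no
closed formula for $c$. This constant is fixed by the minimal energy through
\eqref{cdef} and does not affect the position of the vortices.
\end{remark}

The proof in \cite{ABC} reflects $u$ in tangent-normal coordinates and applies the
interior theory of Jerrard and Soner \cite{JS}. Three new points arise on a Lipschitz
domain.
\begin{enumerate}[label=(\alph*)]
\item These coordinates do not exist. However, relative to a Lipschitz reference field
the boundary values of $u$ lie in a double cone. Collapsing the cone gives a map with
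real boundary values, whose vortices are quantized.
\item The boundary has no local model in which to compute the cost of a vortex. We
compare configurations instead. Multiplying $u$ by a suitable map exchanges its vortices
for any others, at a cost that we compute. This one estimate gives both the lower and
the upper bound.
\item The curvature interacts with a vortex at leading order. By Cauchy's formula the
interaction is the logarithm of the derivative of a conformal map, which produces the
second sum in \eqref{Ieps}.
\end{enumerate}

We use the ball growth method of Jerrard \cite{Je} and Sandier \cite{Sa}, and our
Jacobian estimate follows the pattern of \cite{JS,SS}. The multiplier in (b) is a version
of the canonical map of \cite{BBH}. The recent work \cite{BMMPS} builds on \cite{ABC},
again on $C^{2,1}$ domains, and \cite{IK} treats a penalized boundary condition on
regular domains.

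Rough domains have been studied under Dirichlet conditions. Laurain and Petrides
\cite{LP} treat minimizers with $H^{1/2}$ data, including the tangent field of a
Weil-Petersson curve; see \cite{MW} for the link between such frames and conformal maps.
Han and Majumdar \cite{HM} treat critical points on curvilinear polygons and find
fractional defects at the corners. The rigidity behind Theorem \ref{sharp}(2) is due to
Filonov \cite{Fi}, in the setting of Maxwell's equations; see also \cite{Co}.

Section \ref{prelim} fixes notation and conformal coordinates, and Section \ref{lemmas}
contains the lemmas. Theorem \ref{main} is proved in Section \ref{proofmain}, and
Theorems \ref{explicit} and \ref{sharp}(1) in Section \ref{proofrest}. The
counterexamples are in the Appendix.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

We write $x^\perp=ix$, $x\times y=\operatorname{Im}(\bar xy)$ and $t_x=\dist(x,\bO)$.
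The energy in $U\cap\Om$ is $E_\e(u,U)$, and $\e$ is always small. Constants $C$ depend
on $\Om$ and on their subscripts, and $A\asymp B$ means $C^{-1}B\le A\le CB$. Weak
convergence of measures on $\cO$ implies bounded mass and norm convergence in each
$(C^{0,\alpha}(\cO))^*$. The sets $\{\nu\in\M:\|\nu\|\le N\}$ and
$\{\sigma\in\B:\|\sigma\|\le N\}$ are compact and metrizable for this convergence.

Replacing $u\in\A$ by $u/\max(1,|u|)\in\A$ does not increase the energy density, and it
changes $ju$ by at most $C\e E_\e(u)$ in $L^1$. In statements about $\Jh$ we may
therefore assume $|u|\le1$. For such $u$ and any neighbourhood $U$ of $\bO$, the
$W^{1,1}$ trace inequality applied to $(1-|u|)^2$ gives
\begin{equation}\label{trace}
\int_{\bO}(1-|u|)^2\le C_U\,\e E_\e(u,U).
\end{equation}
Conversely, every $\rho\in H^{1/2}(\bO;[0,1])$ has an extension $\rho:\Om\to[0,1]$ with
\begin{equation}\label{ext}
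E_\e(\rho)\le C\Big([\rho]_{1/2}^2+\frac1\e\int_{\bO}(1-\rho)^2\Big).
\end{equation}
Indeed, extend $1-\rho$ boundedly to $h\in H^1(\Om;[0,1])$, multiply $h$ by
$(1-t_x/\e)_+$, and use
$\int_{\{t_x<\e\}}h^2\le C\e\int_{\bO}h^2+C\e^2\|h\|_{H^1}^2$.

\subsection{Coordinates}

By Koebe's theorem there is a conformal map $F$ of $\Om$ onto a bounded domain $D$ whose
boundary consists of $b+1$ disjoint circles, with $\Gamma_0$ going to the outer one. We
write $f=F^{-1}$ and $\hat x=F(x)$. We use three classical facts.

\begin{enumerate}[label=(F\arabic*)]
\item Lipschitz curves are quasicircles, so $F$ extends to a quasiconformal
homeomorphism of $\mathbb C$ \cite[\S II.8]{LV}. It is therefore quasisymmetric
\cite[Ch.~3]{AIM}. With $R(x,t)=\max_{|y-x|\le t}|\hat y-\hat x|$ this gives
\[
|\hat y-\hat x|\asymp R(x,|x-y|),\qquad
C^{-1}(t'/t)^{1/C}\le\frac{R(x,t')}{R(x,t)}\le C(t'/t)^C\quad(t\le t').
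\]
Hence $R(x,t)\asymp R(y,t)$ for $|x-y|\le t$, and
$\dist(\hat x,\partial D)\asymp R(x,t_x)$. For $x\in\bO$ and bounded $t$ we get
$\omega(x,t)\asymp R(x,t)$. For $t\le t_x$, Koebe's distortion theorem gives
$R(x,t)\asymp t|F'(x)|$.

\item $F$ and $f$ are absolutely continuous on the boundary. There is $p>2$ such that
$f\in W^{1,p}(D)$ and, for $x\in\cO$ and bounded $t$,
\[
\Big(\frac1{t^2}\int_{B(x,t)\cap\Om}|F'|^p\Big)^{1/p}
+\Big(\frac1t\int_{B(x,t)\cap\bO}|\partial_sF|^{p/2}\Big)^{2/p}\le C\frac{R(x,t)}t .
\]
These are the reverse H\"older inequalities of Gehring \cite[Ch.~13]{AIM} and of
Lavrentiev \cite[Ch.~VII]{GM}.

\item $\log f'$ is single valued and $A=\arg f'$ is bounded. Locally, the nontangential
limit of $A$ is $\vartheta\circ f-\vartheta_D$ plus a constant, where $\vartheta_D$ is
the tangent angle of $\partial D$. For the conformal map of a half-plane onto the region
above a Lipschitz graph, see \cite[\S1]{Ke}. By Schwarz reflection, $f$ is locally such
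a map composed with a map that is conformal across $\partial D$. Single-valuedness
follows from the Umlaufsatz for the images of circles close to $\partial D$.
\end{enumerate}

We fix $p$, its dual exponent $p'$, and $\gamma=1-2/p$. Our test functions lie in the
space $X$ with norm
\[
\|\zeta\|_X=\|\zeta\|_{W^{1,p}(\Om)}+\|\partial_s\zeta\|_{L^{p/2}(\bO)} .
\]
Then $C^{0,1}(\cO)\subset X\subset C^{0,\gamma}(\cO)$, and \eqref{Jhat} makes sense for
$\zeta\in X$. If $\kappa_D$ is the curvature of $\partial D$, (F3) gives
\begin{equation}\label{kappaD}
\langle\kappa,\zeta\rangle=\int_{\partial D}\kappa_D\,\zeta\circ f
-\int_{\partial D}A\,\partial_s(\zeta\circ f).
\end{equation}
In particular the total curvature is $2\pi$ on $\Gamma_0$ and $-2\pi$ on the other
components.

\subsection{A reference field}

Patch together the horizontal directions of the graph charts by a partition of unity and
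normalize. This gives a Lipschitz map $T:\bO\to S^1$ such that
\begin{equation}\label{kappaT}
\tau=e^{i\theta}T,\quad|\theta|\le\theta_0<\frac\pi2,\qquad
\langle\kappa,\zeta\rangle=\int_{\bO}\zeta\,T\times\partial_sT
-\int_{\bO}\theta\,\partial_s\zeta .
\end{equation}
Fix a set $P_0\subset\Om$ of $|\chi|$ points and a point $y_j$ in each hole, and let
$\mu_0=\pi\sgn(\chi)\sum_{x\in P_0}\delta_x\in\M$. The degrees of $T$ are given by the
total curvatures, so $T$ extends to $\cO\setminus P_0$ in the form
\[
T(y)=e^{i\phi(y)}\prod_{x\in P_0}\Big(\frac{y-x}{|y-x|}\Big)^{\sgn\chi}
\prod_{j=1}^b\frac{y-y_j}{|y-y_j|},\qquad\phi\text{ Lipschitz}.
\]
We put $T_\e=T\min(1,\dist(\cdot,P_0)/\e)$. We have $\operatorname{curl}jT=2\mu_0$, and
$\int_\Om\nabla\Theta\cdot\np\zeta=-\int_{\bO}\Theta\,\partial_s\zeta$ for
$\Theta\in H^1(\Om)$ and $\zeta\in X$. Integration by parts therefore gives
\begin{equation}\label{key}
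\langle\Jh u-\mu_0,\zeta\rangle=-\frac12\int_\Om(ju-jT-\nabla\Theta)\cdot\np\zeta
+\frac12\int_{\bO}(\Theta-\theta)\,\partial_s\zeta .
\end{equation}

Finally, fix a smooth $\pi$-periodic function $g$ with $|g|\le\pi/2$ and $g(t)=t$ for
$|t|\le\theta_0$. The maps
\[
\Pi_0(v)=ve^{-ig(\arg v)},\qquad\Pi_1(v)=|v|e^{ig(\arg v)},\qquad
\Pi_2(v)=\min(1,2|v|)\,g(\arg v)
\]
are Lipschitz on $\mathbb C$. If $v\in\R e^{i\theta}$ with $|\theta|\le\theta_0$, then
$\Pi_0(v)$ is real and $\Pi_1(v)=|v|e^{i\theta}$. If also $|v|\ge1/2$, then
$\Pi_2(v)=\theta$.

\section{Lemmas}\label{lemmas}

\subsection{Fields without boundary vortices}

We call $\rho,\Theta\in H^1(\Om)$ an \emph{adapted pair} if $0\le\rho\le1$,
$|\Theta|\le\pi/2$, $\Theta=0$ on a fixed small neighbourhood of $P_0$, and
$\Theta=\theta$ a.e.\ on $\bO\cap\{\rho>0\}$. The two middle conditions can always be
arranged by a truncation and a cut-off, which increase $\|\nabla\Theta\|_2$ by at most
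$C$.

\begin{lemma}\label{Lam}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $\Lambda_\e\le C_U(1+E_\e(u,U))$ for every $u\in\A$ and every neighbourhood $U$ of
$\bO$.
\item There is an adapted pair with $E_\e(\rho)+\|\nabla\Theta\|_2^2\le C\Lambda_\e$.
\item For every adapted pair, $u=\rho e^{i\Theta}T_\e$ belongs to $\A$ and
\[
E_\e(u)\le\pi|\chi|L+\tfrac12\|\nabla\Theta\|_2^2
+C\big(1+\|\nabla\Theta\|_2+E_\e(\rho)\big).
\]
\item $|\langle\kappa,\zeta\rangle|\le C\Lambda_\e^{1/2}\|\zeta\|_{H^1}
+C(\e\Lambda_\e)^\gamma\|\zeta\|_X$ for $\zeta\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Assume $|u|\le1$ and take $\rho=|u|$. Then $\rho\tau$ is the trace of
$T\,\Pi_1(u\overline T)$. Apply the trace theorem near $\bO$, and \eqref{trace}.

(ii) Let $\rho_0$ be within $1$ of the infimum in $\Lambda_\e$. The boundary functions
$\Theta=\Pi_2(\rho_0\tau\overline T)$ and $\rho=(2\rho_0-1)_+$ are Lipschitz functions of
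$\rho_0\tau\overline T$, and $\Theta=\theta$ where $\rho>0$. Extend $\Theta$ by the trace
theorem and $\rho$ by \eqref{ext}.

(iii) The trace of $u$ is $\rho\tau$, and
$|\nabla u|^2=|\nabla|u||^2+|u|^2|\nabla\Theta+jT|^2$. The field $jT$ is bounded on the
support of $\Theta$, and $\frac12\int|T_\e|^2|jT|^2=\pi|\chi|L+O(1)$.

(iv) For the pair in (ii), \eqref{kappaT} reads
\[
\langle\kappa,\zeta\rangle=\int_{\bO}\zeta\,T\times\partial_sT
+\int_\Om\nabla\Theta\cdot\np\zeta+\int_{\bO}(\Theta-\theta)\partial_s\zeta .
\]
By \eqref{trace} the set $\bO\cap\{\Theta\ne\theta\}$ has length at most
$C\e\Lambda_\e$. Now use H\"older's inequality.
\end{proof}

\subsection{Locating the vortices}

We need to know the vortices down to a scale close to $\e$. Let $0<\eta\le1/2$ and
$K\ge1$. An \emph{$(\eta,K)$-description} of $u\in\A$ consists of a measure
$\nu=\pi\sum_{i=1}^mq_i\delta_{x_i}\in\M$ and a radius $r\ge\e L$ such that
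\begin{gather}
m\le K,\qquad|q_i|\le1,\qquad|x_i-x_j|\ge2r\ \ (i\ne j),\qquad
(m+1)\log(r/\e)\le\eta L,\label{desc1}\\
|\langle\Jh u-\nu,\zeta\rangle|\le Kr^\gamma\|\zeta\|_X\qquad(\zeta\in X).\label{desc2}
\end{gather}
In particular $r\le\e^{1/2}$ and $\|\Jh u-\nu\|_*\le CK\e^{\gamma/2}$.

\begin{lemma}\label{locate}
Given $M$ and $\eta$ there are $K$ and $\e_0$ such that, for $\e<\e_0$, every $u\in\A$
with $|u|\le1$ and $E_\e(u)\le ML$ has an $(\eta,K)$-description.
\end{lemma}

\begin{proof}
Constants may depend on $M$.

\emph{Step 1: real boundary values.} Let $v=u\overline{T_\e}$, $w=\Pi_0(v)$ and
$\Theta=\Pi_2(v)$. Then $w$ has real trace, $|w|=|v|$, and $E_\e(w)\le CE_\e(v)\le CL$.
Where $v\neq0$ we have $jw=jv-|v|^2\nabla[g(\arg v)]$. It follows that
\[
|jv-jw-\nabla\Theta|\le C(1-|v|^2)|\nabla v|,\qquad
ju-jv-jT=(1-|T_\e|^2)ju-(1-|v|^2)jT.
\]
Both right-hand sides have $L^{p'}$ norm at most $C\e^\gamma L$. This follows from
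H\"older's inequality and $\|1-|v|^2\|_{2/\gamma}\le C(\e^2L)^{\gamma/2}$, because $jT$
has $L^{p'}$ norm at most $C\e^\gamma$ within distance $\e$ of $P_0$ and $L^2$ norm at
most $C\sqrt L$ elsewhere. By \eqref{trace}, $\Theta=\theta$ on $\bO$ outside a set of
length $C\e L$. So \eqref{key} gives
\begin{equation}\label{step1}
\Big|\langle\Jh u-\mu_0,\zeta\rangle+\frac12\int_\Om jw\cdot\np\zeta\Big|
\le C\e^\gamma L\|\zeta\|_X .
\end{equation}
We may assume that $w$ is smooth on $\R^2$, that $|w|\le1$, and that
$\operatorname{Im}w$ has compact support in $\Om$. To see this, cut off
$\operatorname{Im}w\in H^1_0(\Om)$, extend $\operatorname{Re}w$ with values in $[-1,1]$,
and mollify. This changes $E_\e(w)$, and $jw$ in $L^2$, as little as we wish.

\emph{Step 2: growing discs.} Let $S=\{x\in\cO:|w|\le1/2\}$ and
$\tilde w=w/\max(|w|,1/2)$. Then $j\tilde w$ has compact support in $\Om$, and
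$J\tilde w=0$ a.e.\ outside $S$. For a disc $B$ with $\partial B\cap S=\emptyset$ put
\[
q(B)=\frac1\pi\int_BJ\tilde w=\frac1{2\pi}\int_{\partial B}\tilde w\times\partial_s\tilde w .
\]
If $\partial B\subset\Om$, this is an integer. In general $q(B)\in\frac12\Z$, since
$\tilde w=\pm1$ at the ends of each arc of $\partial B\cap\Om$. If $B$ has radius
$\ell$, then $\int_{\partial B\cap\Om}|\nabla\tilde w|^2\ge2\pi q(B)^2/\ell$.

The function $(1-|w|^2)^2$ exceeds $1/2$ on $S$ and has $W^{1,1}(\Om)$ norm at most
$C\e L$. Extend it to a compactly supported Lipschitz function with comparable norm, and
mollify. By the coarea formula and Sard's theorem, $S$ is enclosed by finitely many
curves of total length $C\e L$. Hence $S$ lies in the interior of finitely many disjoint
closed discs of total radius at most $\e L^2$.

By \cite[Theorem 4.2]{SS} these discs generate families $\mathcal D(t)$, $t\ge0$, of
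disjoint closed discs with increasing union and total radius at most $\e L^2e^t$.
Between finitely many merging times, each disc is dilated about its centre at the rate
$e^t$. Let $Q(t)=\sum_{B\in\mathcal D(t)}|q(B)|$. Since $|q|\le2q^2$ on $\frac12\Z$,
integration over the annuli swept out gives
\[
\int_0^\infty Q(t)\,dt\le\frac1\pi\int_\Om|\nabla\tilde w|^2\le C_0L .
\]
Put $\eta'=\eta/(4+|\chi|)$ and $K_0=e^{2C_0/\eta'}$. There is
$t\in[\eta'L/K_0,\eta'L]$ with $tQ(t)\le\eta'L$, for otherwise the integral would be at
least $2C_0L$. We fix this $t$ and note that $Q(t)\le K_0$.

\emph{Step 3: the measure.} In each $B\in\mathcal D(t)$ that meets $\cO$ pick
$x_B\in B\cap\cO$, with $x_B\in\bO$ if $B$ meets $\bO$. Let
$\sigma=\pi\sum q(B)\delta_{x_B}$. Then $\sigma(\cO)=\int J\tilde w=0$.

Consider the images under $f$ of the circles concentric with $F(\Gamma_j)$ whose distance
from it lies in a fixed compact interval of small positive numbers. One of these curves
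avoids all the discs, because the total radius tends to zero. The $\sigma$-mass of the
closed region between this curve and $\Gamma_j$ is $\pm\pi$ times the degree of
$\tilde w$ on the curve. Interior charges are integers, so $\sigma(\Gamma_j)\in\pi\Z$.
Thus $\mu_0+\sigma\in\M$.

We have $-\frac12\int j\tilde w\cdot\np\zeta=\int\zeta J\tilde w$ and
$|jw-j\tilde w|\le4(1-|w|^2)|\nabla w|$. Also $\int|J\tilde w|\le CL$, and $\zeta$
oscillates by at most $C(\e L^2e^t)^\gamma\|\zeta\|_X$ on each disc. With
$r=\e e^tL^{2+2/\gamma}$, \eqref{step1} therefore yields
\[
|\langle\Jh u-\mu_0-\sigma,\zeta\rangle|\le r^\gamma\|\zeta\|_X .
\]
Split $\mu_0+\sigma$ into $m\le2Q(t)+|\chi|$ charges, equal to $\pm1$ in $\Om$ and to
$\pm\frac12$ on $\bO$. Move them one at a time by at most $4mr$, within $\Om$ or along
their boundary component, so that they are $2r$ apart. The resulting $\nu\in\M$
satisfies \eqref{desc2} with $K$ depending only on $K_0$ and $\Om$. Finally,
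$(m+1)\log(r/\e)\le(3+|\chi|)\eta'L+o(L)\le\eta L$.
\end{proof}

\subsection{Potentials}

Choose $r_0$ so that the radii and mutual distances of the circles of $\partial D$ exceed
$4r_0$. If $z\in\overline D$ and $\dist(z,\partial D)<r_0$, let $z^*$ be the reflection
of $z$ in the nearest circle. Otherwise let $z^*$ be a fixed point outside the outer
circle. Let $x\in\cO$ and let $t$ be so small that $R(x,t)<r_0$. If
$\dist(\hat x,\partial D)\ge R(x,t)$, put $\hat x_t=\hat x$. Otherwise let $\hat x_t$ be
the point of $D$ on the normal through $\hat x$ at distance $R(x,t)$ from the nearest
circle. Define
\[
\Psi_x(z)=-\log|z-\hat x|-\log|z-\hat x^*|,\qquad
\xi_{x,t}(z)=-\log\max\{|z-\hat x_t|,R(x,t)\}-\log|z-\hat x_t^*|,
\]
and $\zeta_{x,t}=\xi_{x,t}\circ F$. This is an approximate Neumann function of $\Om$,
regularized at scale $t$.

\begin{lemma}\label{pot}
Uniformly in $x,y\in\cO$ and small $t$, with $\ell=|x-y|+t$:
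\begin{enumerate}[label=(\roman*)]
\item $\|\zeta_{x,t}\|_{L^p}\le C$ and $\|\zeta_{x,t}\|_X\le Ct^{-\gamma}$.
\item $\|\nabla\zeta_{x,t}-1_{\Om\setminus B(x,t)}\nabla(\Psi_x\circ F)\|_2\le C$, and
$\Psi_x\circ F$ has Dirichlet integral at most $C$ on every dyadic ring about $x$.
\item $\int_\Om\nabla\zeta_{x,t}\cdot\nabla\zeta_{y,t}=2\pi\zeta_{y,t}(x)+O(1)
=-2\pi\log[R(x,\ell)R(x,\ell+t_x)]+O(1)$.
\item $\langle\kappa,\zeta_{x,t}\rangle=2\pi\log|f'(\hat x_t)|+O(1)
=2\pi\log\dfrac{t+t_x}{R(x,t+t_x)}+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $R=R(x,t)$ and $\xi=\xi_{x,t}$. For $z\in\overline D$,
\begin{equation}\label{dists}
\max\{|z-\hat x_t|,R\}\asymp|z-\hat x|+R,\qquad
|z-\hat x_t^*|\asymp|z-\hat x|+R+\dist(\hat x,\partial D).
\end{equation}
Hence $|\nabla\xi|\le C/(|z-\hat x|+R)$. Likewise $|\nabla\Psi_x|\le C/|z-\hat x|$, and
$|\nabla\xi-\nabla\Psi_x|\le CR/|z-\hat x|^2$ for $|z-\hat x|\ge R$. Conformal invariance
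and (F1) give (ii).

By (F1), $|\zeta_{x,t}(y)|\le C+C|\log|x-y||$. Moreover
$|\nabla\xi|\circ F\le C/R(x,2^kt)$ on $B(x,2^kt)\setminus B(x,2^{k-1}t)$ for $k\ge1$,
and on $B(x,t)$ for $k=0$. Applying (F2) and summing the geometric series gives (i).

The measure $-\Delta\xi$ is uniform on $\partial B(\hat x_t,R)$ with mass $2\pi$. The
normal derivative $\partial_n\xi$ is bounded on $\partial D$. Indeed, on the circle of
reflection it is the constant $\pm1/\text{radius}$, and the other circles are far from
both poles. The preimage of $\partial B(\hat x_t,R)$ lies in $B(x,Ct)$, where
$\zeta_{y,t}$ has bounded oscillation by (i). Since $\xi_{y,t}$ is bounded in
$L^1(\partial D)$, Green's formula gives the first equality in (iii). The second follows
from \eqref{dists} and (F1).

As $A$ is bounded, $\log f'$ belongs to the Hardy class $H^2(D)$. Cauchy's formula gives
\[
2\pi i\log f'(\hat x_t)=\int_{\partial D}\log f'(z)
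\Big(\frac1{z-\hat x_t}+\frac1{z-\hat x_t^*}\Big)dz
=-\int_{\partial D}\log f'\,(\partial_s\xi+i\partial_n\xi)\,ds .
\]
The imaginary part is $2\pi\log|f'(\hat x_t)|=-\int_{\partial D}A\,\partial_s\xi+O(1)$.
With \eqref{kappaD} this proves the first equality in (iv). By (F1), the point
$x'=f(\hat x_t)$ satisfies $|x'-x|\le Ct$ and $t_{x'}\asymp t+t_x$. Since
$|f'(\hat x_t)|\asymp t_{x'}/R(x',t_{x'})$, the second equality follows.
\end{proof}

For $\nu=\pi\sum q_i\delta_{x_i}$ with real $q_i$ we define
\[
Z_{\nu,t}=\sum_iq_i\zeta_{x_i,t},\qquad
H_t(\nu)=\frac12\int_\Om|\nabla Z_{\nu,t}|^2-\langle\kappa,Z_{\nu,t}\rangle .
\]
With $\ell_{ij}=|x_i-x_j|+t$, the lemma gives
\begin{equation}\label{Hformula}
H_t(\nu)=-\pi\sum_{i,j}q_iq_j\log\big[R(x_i,\ell_{ij})R(x_i,\ell_{ij}+t_{x_i})\big]
+2\pi\sum_iq_i\log\frac{R(x_i,t+t_{x_i})}{t+t_{x_i}}+O(1+\|\nu\|^2).
\end{equation}
In particular $H_\e(\mu_0)=\pi|\chi|L+O(1)$, and
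$H_\e(\sigma)=I_\e(\sigma)+O(1+\|\sigma\|^2)$ for $\sigma\in\B$.

\subsection{Exchanging vortices}

\begin{lemma}\label{exchange}
Let $u\in\A$ satisfy $|u|\le1$ and $E_\e(u)\le ML$, and let $(\nu,r)$ be an
$(\eta,K)$-description of $u$. Let $\lambda$ be a finite real combination of Dirac masses
on $\cO$ with $\|\lambda\|\le N$.
\begin{enumerate}[label=(\roman*)]
\item $E_\e(u)\ge H_\e(\nu)-H_\e(\lambda)-C_{M,N}\sqrt\eta\,L-o(L)$.
\item If $\lambda\in\M$, there is $u'\in\A$ with $\|\Jh u'-\lambda\|_*=o(1)$ and
\[
E_\e(u')\le E_\e(u)+H_\e(\lambda)-H_\e(\nu)+C_{M,N}\sqrt\eta\,L+o(L).
\]
\end{enumerate}
The constant $C_{M,N}$ does not depend on $K$ or $\eta$. The terms $o(\cdot)$ are uniform
for fixed $M,N,K$.
\end{lemma}

\begin{proof}
Terms $O(\cdot)$ may depend on $M$, $N$ and $K$.

\emph{Step 1: an identity.} By \eqref{Jhat}, \eqref{desc2} and Lemma \ref{pot}(i),(iii),
for every $x\in\cO$
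\begin{equation}\label{test}
-\int_\Om ju\cdot\np\zeta_{x,r}
=\int_\Om\nabla Z_{\nu,r}\cdot\nabla\zeta_{x,r}-\langle\kappa,\zeta_{x,r}\rangle+O(1).
\end{equation}
Sum this over the charges of $\nu$. Lemma \ref{Lam}(i) gives $\Lambda_\e\le C_ML$, and
$r\ge\e L$. So Lemma \ref{Lam}(iv) yields
$\|\nabla Z_{\nu,r}\|_2^2\le C_M\sqrt L\,\|\nabla Z_{\nu,r}\|_2+O(\sqrt L)$. Hence
$Y=Z_{\lambda,r}-Z_{\nu,r}$ satisfies
\begin{equation}\label{Ybound}
\|\nabla Y\|_2\le C_{M,N}\sqrt L+o(\sqrt L).
\end{equation}
Summing \eqref{test} over the charges of $\lambda-\nu$ and expanding the square gives
\[
-\int_\Om ju\cdot\np Y+\frac12\int_\Om|\nabla Y|^2=H_r(\lambda)-H_r(\nu)+O(1).
\]
Now replace $r$ by $\e$ in \eqref{Hformula}. By (F1), $H(\lambda)$ changes by at most
$C_N\log(r/\e)+O(1)$. The points of $\nu$ are $2r$ apart, so its terms with $i\ne j$
change by $O(1)$, and $H(\nu)$ changes by at most $Cm\log(r/\e)+O(1)$. By \eqref{desc1},
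\begin{equation}\label{identity}
\Big|-\int_\Om ju\cdot\np Y+\frac12\int_\Om|\nabla Y|^2-H_\e(\lambda)+H_\e(\nu)\Big|
\le C_N\eta L+O(1).
\end{equation}
Since $|ju|\le|\nabla u|$ and $\int|ju-\np Y|^2\ge0$, this proves (i).

\emph{Step 2: the multiplier.} Let $\lambda\in\M$ and write
$\lambda-\nu=\pi\sum q_i\delta_{x_i}$. Then $\sum q_i=0$. Let $z_j$ be the centre of
$F(\Gamma_j)$. Let $Q_j\in\Z$ be the sum of the $q_i$ with
$\dist(\hat x_i,F(\Gamma_j))<r_0$. Put
\[
V_i(z)=\frac{(z-\hat x_i)(z-\hat x_i^*)}{|z-\hat x_i||z-\hat x_i^*|},\qquad
V=\prod_iV_i^{q_i}\prod_{j=1}^b\Big(\frac{z-z_j}{|z-z_j|}\Big)^{-Q_j}.
\]
For $x_i\in\bO$, the power $V_i^{q_i}$ means $((z-\hat x_i)/|z-\hat x_i|)^{2q_i}$. On its
circle of reflection, $V_i$ is a constant multiple of $(z-z_j)/|z-z_j|$. So $V^2$ is
smooth on $\partial D$, with derivative $O(1)$. Its degree is $2(Q_j-Q_j)=0$ on each
inner circle and $2\sum q_i=0$ on the outer one. Hence $V^2=e^{2i\phi}$ on $\partial D$,
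for some $\phi$ with Lipschitz norm $O(1)$ on $\overline D$.

The map $W_0=(Ve^{-i\phi})\circ F$ equals $\pm1$ on $\bO\setminus\{x_i\}$, and
\[
jW_0=-\sum_iq_i\np(\Psi_{x_i}\circ F)+O(|F'|).
\]
Integrating by parts in $D$ outside small discs about the $\hat x_i$ gives
\begin{equation}\label{JW}
-\frac12\int_\Om jW_0\cdot\np\zeta=\langle\lambda-\nu,\zeta\rangle .
\end{equation}
This holds first when $\zeta\circ f$ is smooth, and then by density when
$\zeta\circ f\in W^{1,p}(D)$. By (F2) this includes all Lipschitz $\zeta$.

Let $W=W_0\min(1,\dist(\cdot,\{x_i\})/\e)$ and $U=\Om\cap\bigcup_iB(x_i,\e)$. We have
$|W(y)|\le|y-x_i|/\e$ for each $i$, and $U\setminus B(x_i,\e)$ meets $O(1)$ dyadic rings
about $x_i$. Summing over rings, Lemma \ref{pot}(ii) gives
\[
\int_U|\nabla W|^2=O(1),\qquad\int_U|jW_0|=O(\e),\qquad
\|jW+\np Z_{\lambda-\nu,\e}\|_2=O(1).
\]
The discs of radius $r$ about the points of $\nu$ are disjoint. So Lemma \ref{pot}(ii)
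and \eqref{desc1} also give
\begin{equation}\label{jW}
\|jW+\np Y\|_2\le C_N\sqrt{(m+1)\log(r/\e)}+O(1)\le C_N\sqrt{\eta L}+O(1).
\end{equation}

\emph{Step 3: the product.} Let $u'=uW$, which belongs to $\A$. Outside $U$ we have
$|u'|=|u|$ and $|\nabla u'|^2=|\nabla u|^2+2ju\cdot jW+|u|^2|jW|^2$. Inside $U$ we have
$|\nabla u'|\le|\nabla u|+|\nabla W|$. Therefore
\[
E_\e(u')\le E_\e(u)+\int_\Om ju\cdot jW+\frac12\int_\Om|jW|^2+O(\sqrt L).
\]
With \eqref{Ybound}, \eqref{identity} and \eqref{jW}, this is the energy bound in (ii).
Finally,
\[
ju'-ju-jW_0=(|W|^2-1)ju+(|u|^2|W|^2-1)jW_0
\]
is $O(\e L)$ in $L^1$. So \eqref{JW} and \eqref{desc2} give
$\|\Jh u'-\lambda\|_*=o(1)$.
\end{proof}

\subsection{Clusters}

We now compute the limit of $H_\e/L$ scale by scale. Let $\e=\e_n\to0$ and
$\nu_n=\pi\sum_iq_i\delta_{x_i}$, where finitely many real charges $q_i$ are fixed and
the points $x_i$ depend on $n$. Along a subsequence the points converge, and the limits
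\[
s_{ij}=\lim\frac{\log(|x_i-x_j|+\e)}{\log\e},\qquad
s_i=\lim\frac{\log(t_{x_i}+\e)}{\log\e},\qquad
\beta_i(s)=\lim\frac{\log R(x_i,\e^s)}{\log\e}
\]
exist, the last one uniformly for $s\in[0,1]$. By (F1), $\beta_i$ is Lipschitz,
$\beta_i(0)=0$, $\beta_i=\beta_j$ on $[0,s_{ij}]$, and $\beta_i'=1$ on $(s_i,1)$. The
triangle inequality gives $s_{ik}\ge\min(s_{ij},s_{jk})$ and $s_i\ge\min(s_{ij},s_j)$.

Thus for $0<s<1$ the relation $s_{ij}>s$ is an equivalence. We call its classes the
\emph{clusters at level $s$}. A cluster $\mathcal C$ is a \emph{boundary} cluster if
$s_i>s$ for one of its members, and hence for all. Otherwise it is \emph{interior}. Let
$q_{\mathcal C}$ be its total charge and $\beta_{\mathcal C}'(s)$ the common value of the
$\beta_i'(s)$. By \eqref{Hformula},
\begin{align}
\lim\frac{H_\e(\nu_n)}L
&=\pi\sum_{i,j}q_iq_j\big[\beta_i(s_{ij})+\beta_i(\min(s_{ij},s_i))\big]
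+2\pi\sum_iq_i\big[s_i-\beta_i(s_i)\big]\notag\\
&=\int_0^1\Big[\sum_{\mathcal C\text{ interior}}\pi q_{\mathcal C}^2
+\sum_{\mathcal C\text{ boundary}}2\pi\big(q_{\mathcal C}^2\beta_{\mathcal C}'
+q_{\mathcal C}(1-\beta_{\mathcal C}')\big)\Big]ds .\label{tree}
\end{align}

Call $(\e_n)$ \emph{regular} if, for each integer $N$, the functions $I_{\e_n}/L_n$
$\Gamma$-converge on $\{\sigma\in\B:\|\sigma\|\le N\}$. Every sequence has a regular
subsequence, by the compactness of $\Gamma$-convergence on separable metric spaces
\cite[Theorem 8.5]{DM}. For a regular sequence, $G$ is the infimum over $N$ of these
$\Gamma$-limits. So $G$ is the same for all further subsequences, and $\liminf$ may be
replaced by $\limsup$ in \eqref{Gdef}. We put
\[
\G(\mu)=|\mu|(\Om)+G(\mu|_{\bO}).
\]

\begin{lemma}\label{reduce}
Let $(\e_n)$ be regular and let $\mu\in\M$.
\begin{enumerate}[label=(\roman*)]
\item If $\nu_n\in\M$ and $\nu_n\rightharpoonup\mu$, then
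$\liminf H_{\e_n}(\nu_n)/L_n\ge\G(\mu)$.
\item $\G(\mu)$ is the infimum of $\limsup H_{\e_n}(\nu_n)/L_n$ over such sequences.
\item If $\Lambda_{\e_n}=O(L_n)$, then $G$ is finite and bounded below.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Pass to a subsequence which realizes the lower limit and to which \eqref{tree}
applies. Delete the points whose limit lies in $\Om$. Their clusters are interior, have
integer charges and contain no other points. So this lowers \eqref{tree} by at least
$|\mu|(\Om)$. Next move each point with $s_i=1$ to a nearest boundary point, which
changes nothing in \eqref{tree}.

The remaining interior points tend to $\bO$ and have $s_i<1$. On them the relation
$s_{ij}>s_i$ is an equivalence. Consider one class, with common value $\bar s$ of $s_i$
and total charge $q\in\Z$. At levels below $\bar s$ it lies in one boundary cluster. At
levels above $\bar s$ it is a union of interior clusters, and these levels contribute at
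least $\pi|q|(1-\bar s)$. We replace the class by $2|q|$ boundary charges equal to
$\frac12\sgn q$. We treat the classes in order of decreasing $\bar s$ and choose the new
points one at a time, as follows.

Let $i$ belong to the class and let $t=t_{x_i}$, so that $\e\ll t\to0$. Within distance
$2t$ of $x_i$ there is a boundary arc of length $t/C$ at distance at least $t/C$ from all
points present. Here $C$ depends on the number of points. Divide this arc into equal
pieces of length between $\e$ and $2\e$. Sliding one piece along the arc, we find a
position where its mean density of harmonic measure equals that of the whole arc. Put the
new point $y$ in this piece. Then $R(y,\e)/\e\asymp R(y,t)/t$, which means
$\int_{\bar s}^1\beta_y'=1-\bar s$.

At levels below $\bar s$, the point $y$ lies in the cluster of the class it replaces. At
levels above $\bar s$ it is a cluster by itself, and it contributes
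\[
\int_{\bar s}^1\Big(\frac\pi2\beta_y'\pm\pi(1-\beta_y')\Big)ds=\frac\pi2(1-\bar s).
\]
So the replacement does not increase \eqref{tree}. We end with $\sigma_n\in\B$ such that
$\sigma_n\rightharpoonup\mu|_{\bO}$, and (i) follows.

(ii) Let $\sigma_n\rightharpoonup\mu|_{\bO}$ in $\B$. Split the interior atoms of $\mu$
into unit charges at mutual distances of order $1/L_n$, and add them to $\sigma_n$. The
sum $\nu_n$ lies in $\M$ for large $n$, because then $\sigma_n(\Gamma_j)=\mu(\Gamma_j)$.
By \eqref{Hformula}, $H_{\e_n}(\nu_n)=I_{\e_n}(\sigma_n)+|\mu|(\Om)L_n+o(L_n)$.

(iii) Constant sequences show that $G<\infty$. Let $\sigma_n$ have bounded mass and let
$r=\e_nL_n$. By Lemma \ref{Lam}(iv) and Young's inequality,
$H_r(\sigma_n)\ge-C\Lambda_{\e_n}-o(L_n)$ with $C=C(\Om)$. By \eqref{Hformula},
$I_{\e_n}(\sigma_n)=H_r(\sigma_n)+O(\log L_n)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

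\subsection{Proof of Compactness}

The bounds \eqref{minE} follow from Lemma \ref{Lam}(i)--(iii). If
$E_{\e_n}(u_n)\le ML_n$, Lemma \ref{locate} with $\eta=1/2$ gives measures $\nu_n\in\M$ of
bounded mass with $\|\Jh u_n-\nu_n\|_*\to0$. A subsequence of $\nu_n$ converges weakly to
some $\mu\in\M$. This proves part 1.

From now on $\Lambda_{\e_n}=O(L_n)$. We pass to a regular subsequence along which the
following limit exists, and we define
\begin{equation}\label{cdef}
c=\lim_n\frac{\min_\A E_{\e_n}}{L_n}-\inf_\M\G .
\end{equation}
This number is finite by \eqref{minE} and Lemma \ref{reduce}(iii).

\subsection{Proof of Lower Bound}

Fix $M$ and $\delta>0$. By Lemma \ref{reduce}(ii) there are $\lambda_n\in\M$, of mass at
most some $N$, with $\limsup H_{\e_n}(\lambda_n)/L_n\le\inf\G+\delta$. Choose $\eta$ with
$C_{M,N}\sqrt\eta\le\delta$. Suppose that $u_n\in\A$, $|u_n|\le1$ and
$E_{\e_n}(u_n)\le ML_n$, and that $u_n$ has an $(\eta,K)$-description with measure
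$\nu_n$. Exchange $\nu_n$ for $\lambda_n$ by Lemma \ref{exchange}(ii). The new field has
energy at least $\min_\A E_{\e_n}$, so
\begin{equation}\label{lower}
E_{\e_n}(u_n)\ge H_{\e_n}(\nu_n)+(c-2\delta)L_n-o(L_n).
\end{equation}

Now let $\|\Jh u_n-\mu\|_*\to0$. We may assume that $|u_n|\le1$ and, passing to a
subsequence, that $E_{\e_n}(u_n)/L_n$ has a finite limit. Lemma \ref{locate} supplies the
descriptions, and $\nu_n\rightharpoonup\mu$. By \eqref{lower} and Lemma \ref{reduce}(i),
the limit is at least $c+\G(\mu)-2\delta$. Letting $\delta\to0$ proves part 2.

\subsection{Proof of Upper Bound}

Fix $\mu\in\M$ and $\delta>0$. Choose $\lambda_n\rightharpoonup\mu$ in $\M$, of mass at
most some $N$, with $\limsup H_{\e_n}(\lambda_n)/L_n\le\G(\mu)+\delta$. Let $u_n$ minimize
$E_{\e_n}$ on $\A$, so that $|u_n|\le1$ and $E_{\e_n}(u_n)\le ML_n$ for some $M$. Choose
$\eta$ with $C_{M,N}\sqrt\eta\le\delta$, and let $\nu_n$ come from Lemma \ref{locate}.
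These measures have bounded mass, so Lemma \ref{reduce}(i) gives
$\liminf H_{\e_n}(\nu_n)/L_n\ge\inf\G$. Lemma \ref{exchange}(ii) produces $u_n'\in\A$
with $\|\Jh u_n'-\mu\|_*\to0$ and
\[
\limsup_n\frac{E_{\e_n}(u_n')}{L_n}\le c+\G(\mu)+2\delta .
\]
A diagonal argument in $\delta$, together with part 2, proves part 3.

\subsection{The constant}

Consider adapted pairs with $E_{\e_n}(\rho_n)+\|\nabla\Theta_n\|_2^2=O(L_n)$, and let
$u_n=\rho_ne^{i\Theta_n}T_{\e_n}$. Then
$ju_n-jT-\nabla\Theta_n=(|u_n|^2-1)(jT+\nabla\Theta_n)$. As in Step 1 of Lemma
\ref{locate}, \eqref{key} gives
$|\langle\Jh u_n-\mu_0,\zeta\rangle|=O(\e_n^\gamma L_n)\|\zeta\|_X$. So for every $\eta$
and large $n$, the measure $\mu_0$ and the radius $\e_nL_n^{2/\gamma}$ form an
$(\eta,|\chi|+1)$-description of $u_n$. Comparing \eqref{lower} with Lemma
\ref{Lam}(iii) gives
\begin{equation}\label{cupper}
c\le\liminf_n\frac{\frac12\|\nabla\Theta_n\|_2^2+CE_{\e_n}(\rho_n)}{L_n}.
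\end{equation}
With Lemma \ref{Lam}(ii) this is the upper bound in \eqref{cbounds}.

For the lower bound, let $u_n$ be given by part 3 for $\mu_0$. Since $G(0)\le0$, we have
$E_{\e_n}(u_n)\le(c+\pi|\chi|+o(1))L_n$. Let $U'$ be a fixed union of small open discs
about the points of $P_0$. On test functions with compact support in $\Om$, $\Jh$ and $J$
agree, so $Ju_n\to\mu_0$ in $(C^{0,1}_c(U'))^*$. By \cite[Theorem 4.1]{JS} this implies
$\liminf E_{\e_n}(u_n,U')/L_n\ge\|\mu_0\|=\pi|\chi|$. The energy outside $U'$ is thus at
most $(c+o(1))L_n$, and Lemma \ref{Lam}(i) gives $\limsup\Lambda_{\e_n}/L_n\le Cc$. This
completes the proof of Theorem \ref{main}. \qed

\section{Proof of Theorems \ref{explicit} and \ref{sharp}}\label{proofrest}

A sequence $\Gamma$-converges to a given limit if every subsequence has a further
subsequence that does \cite[Proposition 8.3]{DM}. So in Theorem \ref{explicit} we only
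have to identify $G$ and $c$.

\subsection{Corners: Theorem \ref{explicit}(2)}\label{corners}

\emph{Step 1: the exponents.} Let boundary points $x_n$ tend to $x$. Let $\beta$ be the
associated function and let $s_0=\lim\log(|x_n-x|+\e)/\log\e$. We claim that
\begin{equation}\label{beta}
\beta'=1/a_x\ \text{ on }(0,s_0),\qquad\beta'=1\ \text{ on }(s_0,1).
\end{equation}
Fix $\eta>0$. The angle $\vartheta$ jumps by $\pi(1-a_y)$ at $y$. Let $P$ be a finite set
containing $x$ and all points where the jump exceeds $\eta$ in size. Consider the locally
defined function
\[
\Phi(z)=\log f'(z)-\sum_{y\in P}(a_y-1)\log(z-\hat y).
\]
By (F3), $\operatorname{Im}\Phi$ is locally bounded, and its boundary values have
one-sided limits with jumps at most $\eta$. By the Poisson formula it oscillates by at
most $C\eta$ near each point of $\partial D$. The gradient estimate for harmonic
functions gives $|\Phi'(z)|\le C\eta/\dist(z,\partial D)+C_P$, and so
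\[
|\operatorname{Re}\Phi(z)|\le C\eta\,|\log\dist(z,\partial D)|+C_P .
\]
Take $t=\e^s$ with $s>0$, and $z=(\widehat{x_n})_t$. Then $|f'(z)|\asymp t/R(x_n,t)$ and
$|z-\hat x|\asymp R(x_n,t+|x_n-x|)$. Divide by $\log\e$, let $n\to\infty$, and then let
$\eta\to0$. We get $s-\beta(s)=(a_x-1)\beta(\min(s,s_0))$, which is \eqref{beta}.

\emph{Step 2: the formula.} Let $\sigma_n\rightharpoonup\sigma$. Add each limit point $x$
to the configuration with charge zero, and apply \eqref{tree}. At almost every level, the
cluster containing $x$ has some charge $k/2$ and contributes
$\frac\pi2(k^2+2k(a_x-1))/a_x$. Each other cluster tending to $x$ contributes
$2\pi q_{\mathcal C}^2\ge\pi|q_{\mathcal C}|$, so together they contribute at least
$\frac\pi2|d_x-k|$. At all other boundary points $d_x=0$, and the minimum in the formula
is at most zero. This proves the lower bound for $G$.

If $d_x=0$ and $a_x\ge1/3$, the minimum is zero and is attained at $k=0$. Only finitely
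many points remain. At each of them place the optimal charge $k/2$. Place $|d_x-k|$
charges $\frac12\sgn(d_x-k)$ on $\bO$ at distances $1/L_n,2/L_n,\dots$ from $x$. By
\eqref{tree} and \eqref{beta}, this sequence attains the bound.

\subsection{The criterion: Theorem \ref{explicit}(1)}

If the $\Gamma$-limit is $\|\mu\|$, the last paragraph of Section \ref{proofmain} applies
with $c=0$ and gives $\Lambda_{\e_n}=o(L_n)$.

Conversely, let $\Lambda_{\e_n}=o(L_n)$. Then $c=0$ by \eqref{cbounds}. For $x\in\bO$ and
$t=\e_n^s$ with $0<s<1$, Lemmas \ref{pot} and \ref{Lam}(iv) give
\[
\Big|\log\frac t{R(x,t)}\Big|\le C\sqrt{\Lambda_{\e_n}L_n}+O(1)=o(L_n),
\]
uniformly in $x$. So \eqref{beta} holds with $1$ in place of $a_x$. Step 2 of Section
\ref{corners} then gives $G(\sigma)=\|\sigma\|$.

\subsection{Finite total curvature: Theorem \ref{explicit}(3)}

Let $c_0=\frac\pi2\sum_x(1-a_x)^2/a_x$. This is finite, because $\sum_x|1-a_x|<\infty$.
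In view of part 2, we must show that $\Lambda_\e=O(L)$ and $c=c_0$. Fix $0<\eta<1/2$.

\emph{Step 1: large corners.} Let $P$ be the finite set where the jump $\pi(1-a_x)$ of
$\theta$ exceeds $\eta$ in size. Choose disjoint small discs about the points $x\in P$,
in each of which $\Om$ contains a sector with vertex $x$ and opening $(1-\eta)\pi a_x$.
Let $\varphi_x$ be the function of the polar angle about $x$ that is affine in this
sector, equals $0$ on the side of the incoming arc, and equals $\pi(1-a_x)$ on the side
of the outgoing arc. Let $\psi_x$ be a standard radial cut-off for the disc. Put
\[
\Theta_x(y)=\varphi_x\psi_x\min(1,|y-x|/\e),\qquad
\rho_x(y)=\min\big(1,(|y-x|/\e-1)_+\big).
\]
Then $E_\e(\rho_x)\le C$ and
$\frac12\|\nabla\sum_P\Theta_x\|_2^2\le c_0L/(1-\eta)+C_\eta$. The boundary function
$\theta_1=\theta-\sum_P\varphi_x\psi_x$ has jumps at most $\eta$. Its supremum and its
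variation are bounded independently of $\eta$, since $\varphi_x\psi_x$ has variation at
most $C|1-a_x|$ on $\bO$.

\emph{Step 2: the remainder.} Parametrize $\Gamma_j$ by the unit circle at constant
speed. Let $\kappa_+-\kappa_-$ be the Jordan decomposition of the derivative of
$\theta_1$. In the unit disc set
\[
U_\pm(z)=\frac1\pi\int\log\frac2{1-z\bar y}\,d\kappa_\pm(y),\qquad
h_\pm=\operatorname{Re}U_\pm\ge0,\qquad h=h_++h_- .
\]
The harmonic extension of $\theta_1$ is $\operatorname{Im}(U_+-U_-)$ plus a constant, so
$|\nabla\theta_1|\le|\nabla h_+|+|\nabla h_-|$. The radial derivatives of $h_\pm$ are
bounded in $L^1$ of concentric circles, because $1+2\operatorname{Re}\frac z{1-z}$ is the
Poisson kernel. Green's formula for $\min(h_\pm,t)$ and $h_\pm$ therefore gives
\begin{equation}\label{levels}
\int_{\{h<t\}}|\nabla h_+|^2+|\nabla h_-|^2\le Ct\qquad(t>0).
\end{equation}
Short arcs have $(\kappa_++\kappa_-)$-measure at most $2\eta$. So on the unit circle
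\[
h(z)\le C_\eta+\frac{2\eta}\pi L
+\frac1\pi\int\log^+\frac\e{|z-y|}\,d(\kappa_++\kappa_-)(y).
\]
The last term has integral at most $C\e$. Hence $h\le\eta L$ outside a set of length
$C\e$, for small $\e$.

Let $\psi(t)=\min(1,(2-t)_+)$, and put $\rho_1=\psi(h/(\eta L))$ and
$\Theta_1=\psi(h/(2\eta L))\,\theta_1$. By \eqref{levels} their traces satisfy
\[
[\rho_1]_{1/2}^2+\frac1\e\int(1-\rho_1)^2\le C,\qquad[\Theta_1]_{1/2}^2\le C\eta L,
\]
and $\Theta_1=\theta_1$ where $\rho_1>0$. Do this for every $j$, and extend the traces to
$\Om$ by \eqref{ext} and the trace theorem. After a truncation and a cut-off,
$\rho=\rho_1\prod_P\rho_x$ and $\Theta=\Theta_1+\sum_P\Theta_x$ form an adapted pair with
\[
E_\e(\rho)\le C_\eta,\qquad\tfrac12\|\nabla\Theta\|_2^2\le(c_0+C\sqrt\eta)L+o(L).
\]
Lemma \ref{Lam}(i),(iii) gives $\Lambda_\e=O(L)$. Letting $\eta\to0$ in \eqref{cupper}
gives $c\le c_0$.

\emph{Step 3: the reverse inequality.} For a finite set $P\subset\bO$ let
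$\lambda=\frac\pi2\sum_P(1-a_x)\delta_x$. By \eqref{tree} and \eqref{beta},
\[
\frac{H_\e(\lambda)}L\to-\frac\pi2\sum_P\frac{(1-a_x)^2}{a_x}.
\]
Apply Lemma \ref{exchange}(i) to minimizers and their descriptions, use Lemma
\ref{reduce}(i), and let $\eta\to0$. By \eqref{cdef} we get
$c\ge\frac\pi2\sum_P(1-a_x)^2/a_x$. As $P$ is arbitrary, $c\ge c_0$. \qed

\subsection{The ordinary Jacobian: Theorem \ref{sharp}(1)}

We may assume $s<1$. Taking $\rho=1$ shows that $\Lambda_\e$ is bounded, so the
$\Gamma$-limit for $\Jh$ is $\|\mu\|$. It remains to compare $Ju$ and $\Jh u$ for
$u\in\A$ with $E_\e(u)\le ML$. Here we do not assume $|u|\le1$.

For some $q>2$ we have $\theta\in H^s(\bO)\subset W^{1-1/q,q}(\bO)$. So $\theta$ has an
extension $\Theta\in W^{1,q}(\Om)$. Away from $P_0$, the field $B=jT+\nabla\Theta$ is
curl free and in $L^q$, and $w=u\overline Te^{-i\Theta}$ is in $H^1$ with real trace.
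Moreover
\[
ju=jw+|u|^2B,\qquad Ju=Jw+\tfrac12B\cdot\np|u|^2 .
\]
Since $Ju=\Jh u$ on test functions with compact support in $\Om$, we need only consider
Lipschitz $\zeta$ vanishing on a fixed neighbourhood of $P_0$. For these,
$\langle\kappa,\zeta\rangle=\int B\cdot\np\zeta$ by \eqref{kappaT}. Approximating
$\operatorname{Im}w$ by functions that vanish near $\bO$ gives
$\int\zeta Jw=-\frac12\int jw\cdot\np\zeta$. Therefore
\begin{equation}\label{JJ}
\langle Ju-\Jh u,\zeta\rangle=\frac12\int_\Om B\cdot\np\varphi,\qquad
\varphi=(|u|^2-1)\zeta .
\end{equation}
Let $\|\zeta\|_{C^{0,1}}\le1$ and fix $q_1\in(q',2)$. Then
$\|\varphi\|_2\le C_M\e\sqrt L$, and $\|\nabla\varphi\|_{q_1}\le C_ML$ by Sobolev's
inequality. As $B$ is curl free, we may multiply $\varphi$ by a cut-off that equals $1$
near $\bO$ and is supported in $\{t_x<\sqrt\e\}$. H\"older's inequality gives
\[
\|Ju-\Jh u\|_*\le C_M\big(\e^{(1/q'-1/q_1)/2}L+\sqrt{\e L}\big).
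\]
Apply Lemma \ref{locate} to the truncation of $u$. We obtain $\nu\in\M$ of bounded mass
with $\|Ju-\nu\|_*\le\e^\delta$, for some fixed $\delta>0$. Also $\|Ju-\nu\|\le C_ML$.
Extending and mollifying test functions shows that
$\|\lambda\|_{(C^{0,\alpha})^*}\le C\|\lambda\|_*^\alpha\|\lambda\|^{1-\alpha}$ for every
measure $\lambda$ on $\cO$. So $Ju-\nu\to0$ in each $(C^{0,\alpha}(\cO))^*$. Under the
energy bound, convergence of $\Jh u$ to $\mu$ is thus equivalent to convergence of $Ju$
to $\mu$ in one, or in all, of these spaces. \qed

\section*{Appendix}

We give three examples. The first two prove parts 2 and 3 of Theorem \ref{sharp}.

\paragraph{A $C^{1,1/2}$ domain.} The idea is Filonov's \cite{Fi}. For large $N$, the
Weierstrass function $\phi(t)=\sum_{k\ge1}N^{-k/2}\sin(N^kt)$ is of class $C^{0,1/2}$, and
it oscillates by at least $\ell^{1/2}/C$ on every interval of small length $\ell$
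\cite[Example 11.3]{Fa}. Hence each interval $(t+\ell,t+2\ell)$ contains a subinterval of
length $\ell/C$ on which $|\phi-\phi(t)|\ge\ell^{1/2}/C$. If $t$ is a density point of a
set $S$, summing over dyadic $\ell$ gives
\begin{equation}\label{div}
\int_S\frac{|\phi(t')-\phi(t)|^2}{|t'-t|^2}\,dt'=\infty .
\end{equation}
Let $\Om$ be a $C^{1,1/2}$ domain whose boundary contains the graph over $[0,1]$ of a
primitive of $\phi$. Suppose $[\rho\tau]_{1/2}<\infty$, and let $S\subset[0,1]$ be the set
over which $\rho>\delta>0$. On $S$ the slope $\phi$ is a Lipschitz function of
$\rho\tau$. So the integral in \eqref{div} is finite for a.e.\ $t\in S$, and $S$ is a null
set. Thus $\rho=0$ a.e.\ on the graph, and $\Lambda_\e\ge1/\e$. Now use \eqref{minE}.

\paragraph{Unbounded Jacobians.} For large $k$ let $N_k=2^k$, $\e_k=e^{-N_k}$,
$t_k=2^{-k}$ and $S_k=[t_k,t_k+2\pi N_k\e_k]$. Put
\[
\vartheta(t)=\sum_kN_k^{-3/4}\sin\Big(\frac{t-t_k}{\e_k}\Big)1_{S_k}(t).
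\]
This function is continuous. Interpolating between $L^2$ and $H^1$, its $k$-th term has
$H^{1/2}$ seminorm at most $CN_k^{-1/4}$, so $\vartheta\in H^{1/2}$. Let $\Om$ lie above a
graph $\Sigma$ of slope $\tan\vartheta$ over $[-1,1]$, with smooth boundary elsewhere. Let
$\Theta\in H^1(\Om)$ extend $\theta$. Set $u_k=\rho_ke^{i\Theta}T_{\e_k}$, where
$\rho_k>0$ and
\[
\rho_k^2(y)=1-\frac14\Big(1-\cos\frac{y_1-t_k}{\e_k}\Big)1_{S_k}(y_1)
\Big(1-\frac{\dist(y,\Sigma)}{\e_k}\Big)_+ .
\]
We have $|\nabla\rho_k|\le C/\e_k$, and $\rho_k=1$ outside a set of area $CN_k\e_k^2$. So
$u_k\in\A$ and $E_{\e_k}(u_k)\le CN_k=C|\log\e_k|$. The proof of \eqref{JJ} remains valid
with $q=2$, because $u_k$ is bounded. Since $\langle\Jh u_k,1\rangle=\pi\chi$, it gives
\[
\int_\Om Ju_k=\pi\chi+\frac12\langle\kappa,\rho_k^2-1\rangle
=\pi\chi+\frac\pi8N_k^{1/4}\to\infty .
\]

\paragraph{Subsequences are needed.} Let $r_k=e^{-k!}$. Let $\Om$ be smooth except at the
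origin, near which it lies above the graph of $|t|\psi(|t|)$. Here $\psi=0$ on
$[r_{2k+1},r_{2k}/2]$, $\psi=1$ on $[r_{2k+2},r_{2k+1}/2]$, and
$|\psi^{(j)}(t)|\le Ct^{-j}$ for $j\le2$.

For $\e=r_{2k+1}$, take a cut-off $\rho$ equal to $0$ on $B(0,2\e)$ and to $1$ outside
$B(0,3\e)$. Then $\rho\tau$ has an extension with gradient at most $C/|y|$ which is
constant on $B(0,2\e)$ and on $3\e<|y|<r_{2k}/2$. So
$\Lambda_\e\le C|\log r_{2k}|=o(L)$.

For $\e=r_{2k+2}$, any competitor $\rho$ with value at most $L$ exceeds $1/2$ outside a
set of length $4\e L$. At each dyadic scale between $\e L^2$ and $r_{2k+1}/2$, the tangent
takes two fixed distinct values on the two sides of the origin. Each such scale
contributes at least $1/C$ to $[\rho\tau]_{1/2}^2$, so $\Lambda_\e\ge L/C$.

By Theorem \ref{explicit}(1), the $\Gamma$-limit is $\|\mu\|$ along the first sequence and
not along the second.

\end{document}
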